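\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\inst}[2]{\langle #1,#2\rangle}
\newcommand{\code}{\mathit{code}}
\newcommand{\rev}{\mathit{rev}}
\newcommand{\hf}{\hat f}
\newcommand{\zb}{\bar 0}

\begin{document}

\title{A Machine-Independent Characterisation of\\ Regular String Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function on words is \emph{regular} if a deterministic two-way transducer
computes it. Regular functions are compositional: when the input is cut in
two, the owners of the two halves can assemble the output by exchanging a
bounded number of bits and a bounded number of words.

We prove the converse, which gives a Myhill--Nerode theorem for regular
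functions that does not presuppose origin information. We first show that a
two-party protocol describes all derivatives of a function by finitely many
\emph{templates}. Then we define a semantics for prefixes of the input, which
records the part of the output already produced and can be updated letter by
letter without copying. Finally, we use this semantics to build a transducer.
The protocol is not assumed to be computable, nor to treat different cuts of
the same input consistently.
\end{abstract}

\section{Introduction}

\subsection{Background}

A language is regular iff it has finitely many derivatives~\cite{Ner58}. This
criterion refers to the language alone, and not to a machine that accepts it.
Criteria of the same kind are known for sequential functions~\cite{Cho03} and
for rational functions~\cite{RS91}.

The next class in this hierarchy is that of the \emph{regular functions}. They
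are defined equivalently by deterministic two-way transducers, by monadic
second-order (MSO) transductions~\cite{EH01}, and by copyless streaming string
transducers~\cite{AC10}. Boja\'nczyk~\cite{Boj14} characterised them by
finiteness of derivatives in the presence of \emph{origin information}: every
output letter must come with the input position that is responsible for it. A
plain function from words to words carries no such information.

To see what a criterion without origins could look like, consider the functions
\[
\mathtt{MIRROR}(w)=w\,\rev(w)
\qquad\mbox{and}\qquad
\mathtt{SORT}(w)=a^{|w|_a}\,b^{|w|_b}
\]
on $\{a,b\}^*$, where $\rev$ reverses a word. If the input is cut as $w=uv$,
then
\[
\begin{array}{rcl}
\mathtt{MIRROR}(uv)&=&u\cdot\mathtt{MIRROR}(v)\cdot\rev(u),\\[1mm]
\mathtt{SORT}(uv)&=&a^{|u|_a}\cdot\mathtt{SORT}(v)\cdot b^{|u|_b}.
\end{array}
\]
In both cases the output consists of a bounded number of factors, each
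depending on one half only. Thus Alice, who holds $u$, and Bob, who holds $v$,
can compute it with a bounded number of messages. For an arbitrary regular
function they also need finitely many bits to agree on the arrangement of the
factors.

Yaghoubi, Boja\'nczyk, Lopez and Stefa\'nski~\cite{YBLS26} proposed such
two-party protocols as a general notion of regularity. For outputs in a free
monoid, they conjecture that protocols compute only regular functions. To our
knowledge this was known just for one-letter output
alphabets.\footnote{We report the model and the conjecture of~\cite{YBLS26}
from memory. Definition~\ref{def:protocol} states in full the model used here,
and no result of that paper is needed below.}

The difficulty is that a protocol may treat every cut differently. For the
identity function, Alice may split $u$ into two factors at a non-computable
place. For $\mathtt{SORT}$, she may distribute her letters $a$ in any way on
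the two sides of Bob's. Her factors for $ua$ then need not be concatenations of
her factors for $u$, so they cannot serve as the registers of a transducer.
Moreover, the bits she sends need not be computable by an automaton.

\subsection{Contributions}

We prove the conjecture for all output alphabets (Theorem~\ref{thm:main}).

The method has a parallel in the work of Bossi, Etalle, Rossi and
Smaus~\cite{BERS01} on logic programs with dynamic scheduling. They obtain an
exact criterion for termination by giving a semantics to \emph{partial}
computations. In that semantics each atom contributes only to its own outputs,
unfinished outputs are left open, and a partial computation remains valid when
more input arrives. We build a semantics with these three features for the
prefixes of an input word. No theorem of~\cite{BERS01} is used.

First, we show that a protocol yields a canonical finite classification of the
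suffixes. On each class, every derivative of the function is an instance of one
of finitely many \emph{templates}. A template keeps the contribution of the
suffix apart from that of the prefix, and so plays the role of the simply-local
substitutions of~\cite{BERS01}.

Second, we define the \emph{cores} of a prefix. These are the non-periodic
portions of the output that appear intact for every suffix in a class. We prove
that cores only grow as more input is consumed. The remaining output of the
prefix is described by a bounded number of letters and counters.

Finally, we turn this semantics into a transducer. Hilbert's basis theorem
removes the non-computable choices, and a pumping argument removes the
decrements of the counters.

Section~\ref{sec:prel} fixes the terminology.
Section~\ref{sec:templates} relates protocols to templates, and
Section~\ref{sec:prop} establishes the properties of templates needed later.
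Section~\ref{sec:sem} defines the semantics of prefixes.
Section~\ref{sec:reg} proves that our criterion is sufficient and necessary for
regularity. Section~\ref{sec:ex} applies it to some examples, and
Section~\ref{sec:concl} discusses related work.

\section{Preliminaries}\label{sec:prel}

Throughout, $\Sigma$ and $\Gamma$ are finite alphabets and
$f:\Sigma^*\to\Gamma^*$ is a total function. (A partial function can be made
total by outputting a fresh letter outside its domain.) The $j$-th letter of a
word $y$ is $y[j]$, and the factor of $y$ on an interval $I$ of positions is
$y[I]$. We write $I+n$ for $\{j+n\mid j\in I\}$. The \emph{derivative} of $f$ by
$u$ is the function $f_u:v\mapsto f(uv)$. The \emph{distance} $d(y,y')$ is the
least number of insertions and deletions of letters that turn $y$ into $y'$.

\subsection{Regular Functions}

We use the following standard results. Three formalisms define the same class
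of functions, the regular ones~\cite{EH01,AC10}.
\begin{itemize}
\item \emph{Deterministic two-way transducers} move a head over the input,
which is enclosed in end markers, and append to the output at each step.
\item \emph{MSO transductions} take as output positions certain \emph{nodes},
i.e., pairs of an input position and an element of a fixed finite set of
copies. MSO formulas define which nodes are present, their letters and their
order. (The value on the empty word is given separately.)
\item \emph{Copyless streaming string transducers} are deterministic one-way
automata with finitely many registers that hold words. A transition assigns to
each register a concatenation of letters and registers, using every register at
most once altogether. The output is a concatenation of the same kind,
determined by the last state.
\end{itemize}
Regular functions are closed under composition~\cite{CJ77}. They include the
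functions computed by deterministic one-way transducers, in either direction.

\subsection{Protocols}

\begin{definition}\label{def:protocol}
A \emph{protocol} is a fixed finite sequence of rounds between Alice, who holds
a word $u$, and Bob, who holds a word $v$. Each round prescribes a speaker and
one of two kinds of message:
\begin{itemize}
\item a \emph{signal}, taken from a fixed finite set;
\item a \emph{word}, formed by concatenating a list of boundedly many items,
each of which is a word sent in an earlier round or a word of the speaker's
own.
\end{itemize}
The signal, the list and the speaker's own words are arbitrary functions of the
speaker's input and of the earlier signals. The protocol \emph{computes} $f$
iff for all $u,v\in\Sigma^*$ its last message is the word $f(uv)$.
\end{definition}

Thus a received word can be copied and concatenated, but not inspected.

\subsection{Templates}

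\begin{definition}
Let $B\subseteq\Sigma^*$. A \emph{template} on $B$ with $r\geq0$ places is a
tuple $T=(T_0,\dots,T_r)$ of functions from $B$ to words, called its
\emph{gaps}. For a tuple of words $x=(x_1,\dots,x_r)$, let $\inst xT$ be the
function on $B$ given by
\[
\inst xT(v)=T_0(v)\,x_1\,T_1(v)\cdots x_r\,T_r(v).
\]
If $F=\inst xT$, then $(x,T)$ is a \emph{representation} of $F$, and the $x_i$
are its \emph{pieces}.
\end{definition}

Given a representation, each piece \emph{occupies} a definite interval of each
word $F(v)$. The \emph{size} of $T$ at $v$ is $|T_0(v)|+\dots+|T_r(v)|$.

\section{Protocols and Templates}\label{sec:templates}

In this section we replace protocols by a condition on derivatives. For
$v,v'\in\Sigma^*$ let
\[
v\approx v'\quad\mbox{iff}\quad
\sup_{u\in\Sigma^*}d\bigl(f(uv),f(uv')\bigr)<\infty .
\]
This is an equivalence, and $v\approx v'$ implies $av\approx av'$. A
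\emph{class} will always be a class of $\approx$. So for every letter $a$ and
class $B$ there is exactly one class $B'$ with $aB\subseteq B'$.

\begin{definition}\label{def:finite-type}
The function $f$ is \emph{of finite type} iff there are finitely many classes
and, for each class $B$, there is a finite set $\mathcal T_B$ of templates on
$B$ such that every restriction $f_u|_B$ has a representation with a template
in $\mathcal T_B$.
\end{definition}

\begin{example}
For $\mathtt{MIRROR}$ and for $\mathtt{SORT}$ the only class is $\Sigma^*$. One
template with two places suffices: its outer gaps are empty and its middle gap
is the function itself.
\end{example}

\begin{lemma}\label{lem:protocol}
If a protocol computes $f$, then $f$ is of finite type.

\begin{proof}
Let $\alpha(u)$ be the table that gives, for each round of Alice and each
sequence of earlier signals, the signal or the list that she would choose, with
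her own words replaced by placeholders. Define $\beta(v)$ likewise for Bob.
Both functions take finitely many values. Together, $\alpha(u)$ and $\beta(v)$
determine all signals and all lists. Expanding the last message and padding it
with empty words, we obtain a number $k$ and word-valued functions $p_i,q_i$
such that for all $u,v$,
\begin{equation}\label{eq:nf}
f(uv)=q_0\,p_1\,q_1\cdots p_k\,q_k,\qquad
p_i=p_i(u,\beta(v)),\quad q_i=q_i(\alpha(u),v).
\end{equation}
If $\beta(v)=\beta(v')$, then $f(uv)$ and $f(uv')$ differ only in the words
$q_i$, whose lengths are bounded independently of $u$. Hence $v\approx v'$, and
there are finitely many classes.

Fix a class $B$. Let $e_1,\dots,e_m$ be the values of $\beta$ on $B$, and
choose $v_j\in B$ with $\beta(v_j)=e_j$. Below, ``bounded'' means independently
of $u$. Put
\[
G_j=p_1(u,e_j)\cdots p_k(u,e_j).
\]
By (\ref{eq:nf}), $d(G_j,f(uv_j))$ is bounded. Since $v_1\approx v_j$, also
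$d(G_1,G_j)$ is bounded. For each $j$ fix a common subsequence of $G_1$ and
$G_j$ that omits boundedly many letters, taking the whole word for $j=1$. Let
$P$ be the set of positions of $G_1$ used by all these subsequences. Then $P$
has an order- and letter-preserving image in each $G_j$, and this image misses
boundedly many positions.

Group two consecutive elements of $P$ together iff, for every $j$, their images
are adjacent positions of the same factor $p_i(u,e_j)$. This divides $P$ into a
bounded number of intervals. Let $x_1,\dots,x_r$ be the factors of $G_1$ on
them. In the word $p_1(u,e_j)\#\cdots\#p_k(u,e_j)$, replace the image of each
interval by a symbol $\circ$, and call the result the $j$-th \emph{layout}. Its
length is bounded.

Now let $v\in B$ and $\beta(v)=e_j$. By (\ref{eq:nf}), $f(uv)$ arises from the
$j$-th layout by putting $x_1,\dots,x_r$ for the symbols $\circ$, and the words
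$q_i(\alpha(u),v)$ at the two ends and for the symbols $\#$. So
$f_u|_B=\inst xT$ for a template $T$ determined by $\alpha(u)$ and the $m$
layouts. There are finitely many such templates.
\end{proof}
\end{lemma}

\section{Properties of Templates}\label{sec:prop}

From here to the end of Subsection~\ref{sec:suff}, $f$ is of finite type. We
fix the sets $\mathcal T_B$ and a \emph{base suffix} $v_B$ in each class $B$.

\subsection{Drifts and Coding}

When the suffix changes, a piece moves within the output. The following notion
measures this movement.

\begin{definition}
Let $T$ be a template on a class $B$. The \emph{drift} of its $i$-th place, and
of a piece in that place, is the function $\delta:B\to\mathbb Z$ given by
\[
\delta(v)=\sum_{j<i}\bigl(|T_j(v)|-|T_j(v_B)|\bigr).
\]
\end{definition}

So if a piece occupies $I$ in $F(v_B)$, then it occupies $I+\delta(v)$ in
$F(v)$.

Let $D_B$ be the set of drifts of all places of templates in $\mathcal T_B$. If
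$aB\subseteq B'$ and $\delta\in D_{B'}$, define $\delta^a:B\to\mathbb Z$ by
\[
\delta^a(v)=\delta(av)-\delta(av_B).
\]
Let $E_B$ consist of $D_B$ and all these functions $\delta^a$. It is a finite
set. For every class $B$ and every two distinct $\delta,\delta'\in E_B$, choose
a suffix $v\in B$ with $\delta(v)\neq\delta'(v)$. Fix a common multiple
$\ell\geq1$ of the finitely many numbers $|\delta(v)-\delta'(v)|$ obtained in
this way.

We will see that only factors of period $\ell$ can have an ambiguous drift. We
therefore make such factors visible. Let $\Delta=\Gamma\cup\{0\}$, where $0$ is
a new letter. For $y\in\Gamma^*$, define $\code(y)\in\Delta^*$, of the same
length as $y$, by
\[
\code(y)[j]=\left\{\begin{array}{ll}
0&\mbox{if $j>\ell$ and $y[j]=y[j-\ell]$,}\\
y[j]&\mbox{otherwise.}
\end{array}\right.
\]
A one-way transducer that remembers the last $\ell$ decoded letters recovers
$y$ from $\code(y)$. Put $\hf=\code\circ f$. Every word $Y=\code(y)$ satisfies
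\begin{equation}\label{eq:code}
\mbox{if $j>\ell$ and $Y[j]\neq0$, then $Y[j-\ell]\neq Y[j]$.}
\end{equation}
Indeed, in this case $Y[j]=y[j]\neq y[j-\ell]$, while $Y[j-\ell]$ is $0$ or
$y[j-\ell]$. We continue to use the classes of $f$ when we speak of $\hf$.

\begin{lemma}\label{lem:coding}
For each class $B$ there is a finite set $\hat{\mathcal T}_B$ of templates, all
of whose drifts lie in $D_B$, such that every $\hf_u|_B$ has a representation
with a template in $\hat{\mathcal T}_B$.

\begin{proof}
Let $f_u|_B=\inst xT$ with $T\in\mathcal T_B$. Move every piece of length at
most $\ell$ into the gaps, joining the two gaps around it. Move the first
$\ell$ letters of every other piece $x_i$ into the preceding gap. Now code the
whole output.

The code of what remains of $x_i$ depends on $x_i$ only. The code of a gap
depends on that gap and, except for the first gap, on the last $\ell$ letters
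of the preceding $x_i$. So the new template is determined by $T$ and a bounded
amount of information about $x$. Coding preserves length, and the moved letters
do not depend on $v$. Hence the remaining places keep their drifts.
\end{proof}
\end{lemma}

\subsection{Stable Intervals}

Let $F=\hf_u|_B$. We call $Y=F(v_B)$ the \emph{base word} of $F$. A position
$j$ of $Y$ is \emph{nonzero} iff $Y[j]\neq0$.

\begin{definition}
Let $\delta\in E_B$. An interval $I$ of positions of $Y$ is
\emph{$\delta$-stable} iff for all $v\in B$, the interval $I+\delta(v)$ lies
within $F(v)$ and $F(v)[I+\delta(v)]=Y[I]$.
\end{definition}

For instance, the interval occupied by a piece of drift $\delta\in D_B$ is
$\delta$-stable. The union of two overlapping $\delta$-stable intervals is
$\delta$-stable.

\begin{lemma}\textbf{(Rigidity Lemma)}\label{lem:rigid}
Let $\delta,\delta'\in E_B$, and let $j>\ell$ be a nonzero position of $Y$. If
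$[j-\ell,j]$ is both $\delta$-stable and $\delta'$-stable, then
$\delta=\delta'$.

\begin{proof}
Suppose not. By the choice of $\ell$, and exchanging $\delta$ and $\delta'$ if
necessary, there is $v\in B$ such that $p=\delta'(v)-\delta(v)$ is positive and
divides $\ell$. Whenever $i$ and $i+p$ lie in $[j-\ell,j]$,
\[
Y[i]=F(v)[i+\delta'(v)]=F(v)[i+p+\delta(v)]=Y[i+p].
\]
Hence $Y[j-\ell]=Y[j]$, which contradicts (\ref{eq:code}).
\end{proof}
\end{lemma}

Let $k$ bound the number of places, and $h$ the size at $v_B$, of all templates
in all the sets $\hat{\mathcal T}_B$. Put
\[
N=h+(k+1)\ell .
\]
Given a representation of $F$ with a template in $\hat{\mathcal T}_B$, an
\emph{anchor} of an interval $I$ is a nonzero position $j$ such that
$[j-\ell,j]$ lies both within $I$ and within a single piece.

\begin{lemma}\label{lem:anchor}
Let $\delta\in E_B$ and let $I$ be $\delta$-stable. Then all but at most $N$
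nonzero positions of $I$ are anchors of $I$. Moreover, every piece that
contains an anchor of $I$ has drift $\delta$.

\begin{proof}
A nonzero position of $I$ that is not an anchor lies in a gap, or among the
first $\ell$ positions of a piece, or among the first $\ell$ positions of $I$.
There are at most $h+k\ell+\ell$ such positions. The second statement follows
from Lemma~\ref{lem:rigid}.
\end{proof}
\end{lemma}

\section{A Semantics for Prefixes}\label{sec:sem}

The representations of Lemma~\ref{lem:coding} still contain the arbitrary cuts
made by the protocol. In this section we remove them, and show that the
resulting representations for $u$ and for $ua$ are related by one of finitely
many copyless updates.

\subsection{Modelling a Prefix}

Let $F=\hf_u|_B$ have base word $Y$. The next definition does not depend on the
choice of a representation of $F$.

\begin{definition}
Let $\delta\in D_B$. A \emph{block} of $F$ with drift $\delta$ is a maximal
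$\delta$-stable interval that has at least $2N+3$ nonzero positions. Its
\emph{core} is the interval from its $(N+2)$-th nonzero position to its
$(N+2)$-th nonzero position counted from the end.
\end{definition}

By Lemma~\ref{lem:rigid}, a block determines its drift. A core begins and ends
with a nonzero position. We call a word \emph{null} iff it belongs to $0^*$.

\begin{lemma}\label{lem:normal}
For each class $B$ there is a finite set $\mathcal S_B$ of templates such that
every $F=\hf_u|_B$ has a representation $(z,T)$, with $T\in\mathcal S_B$, that
has the following properties.
\begin{itemize}
\item[(a)] The pieces that are not null correspond one-to-one to the blocks of
$F$. The piece of a block with drift $\delta$ and core $K$ occupies
$K+\delta(v)$ in $F(v)$, for all $v\in B$.
\item[(b)] If two consecutive pieces are null, then the gap between them is not
null for some $v\in B$.
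\end{itemize}

\begin{proof}
We start from a representation $(x,T)$ with $T\in\hat{\mathcal T}_B$ and modify
it in three stages.

\emph{Joining pieces.} Let $I$ be a block with drift $\delta$, and let $x_i$
and $x_{i'}$ be the pieces that contain its first and its last anchor. By
Lemma~\ref{lem:anchor}, these anchors exist, the core lies between them, and
both pieces have drift $\delta$. By maximality of $I$, both pieces lie within
$I$. Let $H\subseteq I$ be the interval of $Y$ from the beginning of $x_i$ to
the end of $x_{i'}$. We call it the \emph{hull} of $I$. For every $v\in B$, the
factor
\[
x_i\,T_i(v)\cdots T_{i'-1}(v)\,x_{i'}
\]
occupies $H+\delta(v)$ in $F(v)$, and so equals $Y[H]$.

Distinct blocks have disjoint hulls. Indeed, if two hulls overlap, then the
first piece of one of them lies within the other. That piece contains an anchor
$j$ together with $[j-\ell,j]$, so by Lemma~\ref{lem:rigid} the two blocks have
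the same drift. Being maximal and overlapping, they coincide.

We may therefore turn each hull into a single piece, deleting the gaps inside
it from the template.

\emph{Splitting pieces.} A hull has at most $2N+2$ nonzero positions outside
its core. A piece that lies in no hull also has at most $2N+2$ nonzero
positions. For otherwise it would lie within a block, its last nonzero position
would be an anchor of that block, and it would lie in the hull.

Make every core a piece. The rest of the old pieces consists of boundedly many
nonzero letters and boundedly many null words. Move these letters into the
template, as constant gaps, and make the null words pieces. Where two new
pieces are adjacent, the gap between them is empty. Now (a) holds.

\emph{Joining null pieces.} Suppose that the pieces $z_i$ and $z_{i+1}$ are
null and that $T_i(v)$ is null for all $v\in B$. Then
\[
z_i\,T_i(v)\,z_{i+1}\,T_{i+1}(v)=(z_iz_{i+1})\,\bigl(T_i(v)\,T_{i+1}(v)\bigr).
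\]
So we can join these two pieces and these two gaps, without moving any other
piece. We repeat this until (b) holds.

We have made a bounded number of modifications, each of which changes the
template in one of finitely many ways. Hence only finitely many templates
arise.
\end{proof}
\end{lemma}

For each $u$ and $B$ we fix one such representation and denote it by
\[
\bigl(z(u,B),\,T(u,B)\bigr).
\]
This is the semantics of the prefix $u$ relative to the class $B$. Note that
its gaps are ordinary words over $\Delta$, and that by (a) distinct cores are
disjoint.

\begin{example}
Let $f$ be the identity. The only class is $B=\Sigma^*$, and we take
$v_B=\varepsilon$. Suppose that Alice cuts $u$ into two pieces at an arbitrary
place, with an empty gap between them. Both pieces have drift $0$, and we can
take $\ell=1$. The whole base word $\code(u)$ is $0$-stable. If it has at least
$2N+3$ nonzero positions, then it is a block, and its core does not depend on
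where Alice made her cut.
\end{example}

\subsection{Modelling a Step}

In this subsection $aB\subseteq B'$. We write $F'=\hf_u|_{B'}$ and
$F=\hf_{ua}|_B$, so that $F(v)=F'(av)$ for $v\in B$. The base word of $F$ is
$Y=F'(av_B)$.

The next lemma says that output which has entered a core is never withdrawn. It
is our counterpart of the Input Pushing Lemma of~\cite{BERS01}.

\begin{lemma}\textbf{(Core Pushing Lemma)}\label{lem:push}
Let $K'$ be the core of a block of $F'$ with drift $\delta$. Then
$K'+\delta(av_B)$ is contained in a core of $F$.

\begin{proof}
Let $I'$ be the block, and put $I=I'+\delta(av_B)$. Since $I'$ is
$\delta$-stable, for all $v\in B$ we have
\[
F(v)[I+\delta^a(v)]=F'(av)[I'+\delta(av)]=F'(v_{B'})[I'].
\]
Taking $v=v_B$, we see that this word is $Y[I]$. So $I$ is $\delta^a$-stable
and has at least $2N+3$ nonzero positions.

Take a representation of $F$ with a template in $\hat{\mathcal T}_B$. By
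Lemma~\ref{lem:anchor}, $I$ has an anchor, and $\delta^a$ is the drift of a
piece. Thus $\delta^a\in D_B$, and $I$ lies within a block of $F$. The interval
$K'+\delta(av_B)$ begins and ends with nonzero positions, and $I$ has $N+1$
further nonzero positions on each side of it. Hence it lies within the core of
that block.
\end{proof}
\end{lemma}

The null pieces behave as counters, which may also decrease. To express this,
let $\mathbb G$ be the free group on $\Delta$, and let $\zb$ be a new letter
that stands for the inverse of $0$. For $m<0$ we write $0^m$ for $\zb^{\,-m}$.

\begin{definition}
A \emph{rule} from $r'$ to $r$ places is a tuple $\rho=(\rho_1,\dots,\rho_r)$
of words over $\Delta\cup\{\zb\}\cup\{X_1,\dots,X_{r'}\}$, in which each
variable $X_j$ occurs at most once altogether. By substitution it defines a map
$\rho:\mathbb G^{r'}\to\mathbb G^r$.
\end{definition}

Note that $0$ is the only letter whose inverse may occur in a rule.

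\begin{theorem}\label{thm:step}
There is a finite set of rules such that, for all $u$ and all $a,B,B'$ with
$aB\subseteq B'$, one of its rules $\rho$ satisfies
\[
z(ua,B)=\rho\bigl(z(u,B')\bigr).
\]

\begin{proof}
For each class $B$ choose a finite set $V_B\subseteq B$ as follows. It contains
$v_B$. For every gap of a template in $\mathcal S_B$ that is not always null,
it contains a suffix at which that gap is not null. Let $L$ bound the size of
$T$ at $v$ and the size of $T'$ at $av$, for all $aB\subseteq B'$, $v\in V_B$,
$T\in\mathcal S_B$ and $T'\in\mathcal S_{B'}$. Put $c=3L+1$.

Let $(z',T')$ be the semantics of $u$ relative to $B'$, with $r'$ places, and
let $(z,T)$ be that of $ua$ relative to $B$. We call their pieces \emph{old}
and \emph{new}, respectively. For $v\in B$,
\[
F(v)=\inst{z'}{T'}(av)=\inst zT(v).
\]
Thus both the old and the new pieces occupy intervals of $F(v)$. For
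$v\in V_B$, each of these intervals is shifted by at most $L$ from the
corresponding interval of $Y$. At most $L$ positions of $Y$ lie outside the old
pieces. By Lemmas~\ref{lem:normal}(a) and~\ref{lem:push}, every old piece that
is not null lies within a core of $F$. We now define $\rho_i$ for each new
piece $z_i$.

\emph{Case 1: $z_i$ is not null.} Then $z_i$ occupies a core $K$. An old null
piece that meets $K$ lies within $K$, because the two ends of $K$ are nonzero.
Any other old piece that meets $K$ lies within $K$ as well, because it lies
within some core and cores are disjoint. So $z_i$ is a concatenation of whole
nonempty old pieces and at most $L$ letters. Let $\rho_i$ be this
concatenation, with $X_j$ written for $z'_j$.

\emph{Case 2: $z_i$ is null.} Let $J$ be its interval in $Y$. The old pieces
that meet $J$ are null. We regard the two ends of $J$ as cuts between
positions.

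We claim that an end of $J$ cannot have $c$ positions of one and the same old
null piece on each side. Suppose it does. Then in every $F(v)$ with $v\in V_B$,
the corresponding end of $z_i$ has $c-2L=L+1$ letters $0$ on each side. But
consider the gap of $T$ at this end. It has length at most $L$ for every
$v\in V_B$. Beyond it lies the boundary of the word, or a core, or a null
piece. In the last case, Lemma~\ref{lem:normal}(b) shows that the gap is not
null for some $v\in V_B$. So in all three cases there is $v\in V_B$ for which
the next $L+1$ positions do not all exist and carry $0$. This contradiction
proves the claim.

Define the \emph{middle} of an old null piece by removing its first $c$ and its
last $c$ positions. By the claim, a nonempty middle lies within $J$ or is
disjoint from $J$. Let $A$ be the set of indices of the old null pieces whose
middle is nonempty and lies within $J$. A piece with index in $A$ has at most
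$2c$ positions outside $J$, and every other old piece has at most $2c$
positions in $J$. Hence
\[
m=|z_i|-\sum_{j\in A}|z'_j|
\quad\mbox{satisfies}\quad |m|\leq L+2cr'.
\]
Let $\rho_i=0^m\prod_{j\in A}X_j$.

In both cases $\rho_i(z')=z_i$ in $\mathbb G$, and $\rho_i$ has bounded length.
If $X_j$ occurs in $\rho_i$, then the interval of $z_i$ contains the whole
interval of $z'_j$ (Case~1) or its nonempty middle (Case~2). In Case~1 no other
new piece meets $z'_j$, and in Case~2 no other new piece meets its middle. So
each $X_j$ occurs at most once in $\rho$.
\end{proof}
\end{theorem}

\section{Regularity}\label{sec:reg}

Theorem~\ref{thm:step} does not yet give a transducer, for two reasons. The
rule to be applied may depend on $u$ in an arbitrary way, and the rules use the
letter $\zb$. We deal with these points in turn.

\subsection{Sufficiency of Finite Type}\label{sec:suff}

Embed $\mathbb G$ in $\mathrm{SL}_2(\mathbb Z)$, and give
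$\mathbb G^r\subseteq\mathbb Q^{4r}$ the topology induced by the Zariski
topology. We need the following facts.
\begin{itemize}
\item Rules define continuous maps, and an equation between two products of
variables and constants defines a closed set. Both statements hold because
matrix multiplication is polynomial.
\item By Hilbert's basis theorem, every subset of $\mathbb G^r$ is a finite
union of irreducible subsets. Here a nonempty set $X$ is \emph{irreducible}
iff, whenever $X$ is a finite union of subsets, one of them is dense in $X$.
\end{itemize}

\begin{lemma}\label{lem:machine}
There is a regular function $\varphi:\Sigma^*\to(\Delta\cup\{\zb\})^*$ such
that $\varphi(w)=\hf(w)$ holds in $\mathbb G$ for all $w$.

\begin{proof}
For each class $B$ and each $T\in\mathcal S_B$, write the set
\[
\{z(u,B)\mid u\in\Sigma^*,\ T(u,B)=T\}
\]
as a finite union of irreducible sets $X$. Call the resulting triples $(B,T,X)$
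\emph{states}. There are finitely many of them.

Consider a state $(B',T',X')$, a letter $a$, and a class $B$ with
$aB\subseteq B'$. Every $z'\in X'$ has the form $z(u,B')$ with $T(u,B')=T'$. By
Theorem~\ref{thm:step}, there are a rule $\rho$, from a fixed finite set, and a
state $(B,T,X)$ such that
\begin{equation}\label{eq:trans}
\rho(z')\in\overline X\qquad\mbox{and}\qquad
\inst{\rho(z')}{T}(v)=\inst{z'}{T'}(av)\ \mbox{ for all }v\in B.
\end{equation}
Here $\overline X$ is the closure of $X$, and the equations are read in
$\mathbb G$. (Both of their sides equal $\hf(uav)$.) There are finitely many
choices of $\rho$ and $(B,T,X)$, and $X'$ is irreducible. So one choice
satisfies (\ref{eq:trans}) on a dense subset of $X'$. Since (\ref{eq:trans}) is
a closed condition on $z'$, this choice satisfies it on all of $\overline{X'}$.
We fix it as the transition from $(B',T',X')$ on $(a,B)$.

Let $w=a_1\cdots a_n$, and let $B_t$ be the class of $a_{t+1}\cdots a_n$. Then
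$a_tB_t\subseteq B_{t-1}$, so a right-to-left transducer can replace each $a_t$
by the pair $(a_t,B_t)$. We describe a copyless streaming string transducer
that reads these pairs. Its registers hold a tuple $\zeta_t$ of words over
$\Delta\cup\{\zb\}$.

The first pair determines $B_0$. The machine starts with
$\zeta_0=z(\varepsilon,B_0)$, in a fixed state $(B_0,T^0,X^0)$ with
$T^0=T(\varepsilon,B_0)$ and $\zeta_0\in X^0$. On reading $(a_t,B_t)$ it takes
the transition fixed above to a state $(B_t,T^t,X^t)$, and applies the rule of
that transition to its registers. By (\ref{eq:trans}) and induction on $t$, we
have in $\mathbb G$
\[
\zeta_t\in\overline{X^t}\qquad\mbox{and}\qquad
\hf(a_1\cdots a_tv)=\inst{\zeta_t}{T^t}(v)\ \mbox{ for all }v\in B_t .
\]
Since $\varepsilon\in B_n$, the machine can finish by outputting
$\varphi(w)=\inst{\zeta_n}{T^n}(\varepsilon)$. For the empty input we put
$\varphi(\varepsilon)=\hf(\varepsilon)$. By closure under composition,
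$\varphi$ is regular.
\end{proof}
\end{lemma}

A \emph{stretch} of a word over $\Delta\cup\{\zb\}$ is a maximal nonempty
factor over $\{0,\zb\}$. The \emph{weight} of a factor is its number of letters
$0$ minus its number of letters $\zb$.

\begin{lemma}\label{lem:cancel}
Let $\varphi:\Sigma^*\to(\Delta\cup\{\zb\})^*$ be regular, and suppose that
every stretch of every $\varphi(w)$ has nonnegative weight. Let $\psi(w)$ be
obtained from $\varphi(w)$ by replacing each stretch of weight $m$ by $0^m$.
Then $\psi$ is regular.

\begin{proof}
View $\varphi$ as an MSO transduction with $g$ copies, so that a stretch is a
set $R$ of nodes. Encode the pair $(w,R)$ by attaching to each position of $w$
a vector in $\{-1,0,1\}^g$. An entry is $1$ for a node of $R$ with letter $0$,
it is $-1$ for a node of $R$ with letter $\zb$, and it is $0$ otherwise. The
sum of all entries is the weight of $R$.

The set of encodings is MSO-definable, so it is accepted by a finite automaton,
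say with $n$ states. Any factor of an encoding can be completed to an encoding
by adding fewer than $n$ letters on each side. The entries of the completed
word have a nonnegative sum. So those of the factor sum to at least $-2ng$.

Now list the nodes of $R$ in the order of their \emph{input} positions,
breaking ties by copy. By the above, every interval of this list has weight at
least $-C$, where $C=2ng+2g$. Scan the list with a counter that starts at $0$:
\begin{itemize}
\item on a letter $\zb$, increment the counter;
\item on a letter $0$, decrement the counter if it is positive, and otherwise
mark the node.
\end{itemize}
At each moment, the value of the counter is minus the weight of some suffix of
the scanned part. Hence it never exceeds $C$. If its final value is $e$ and $R$
has weight $m\geq0$, then $m+e$ nodes have been marked. Unmark the first $e$ of
them.

Since the counter is bounded, the set of the $m$ remaining marked nodes is
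MSO-definable from $R$. Also, $R$ is MSO-definable from any of its nodes.
Keeping only these nodes and the nodes outside all stretches, in their output
order, we get an MSO transduction for $\psi$.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:suff}
If $f$ is of finite type, then $f$ is regular.

\begin{proof}
Take $\varphi$ from Lemma~\ref{lem:machine}. In $\varphi(w)$, replace each
stretch of weight $m\in\mathbb Z$ by $0^m$. The result is a reduced word of
$\mathbb G$, because no letter other than $0$ occurs inverted. It is equal in
$\mathbb G$ to $\hf(w)\in\Delta^*$, and so it is the word $\hf(w)$. In
particular, all the weights are nonnegative. By Lemma~\ref{lem:cancel}, $\hf$
is regular. Composing it with the transducer that inverts $\code$, we conclude
that $f$ is regular.
\end{proof}
\end{theorem}

\subsection{Necessity of Finite Type}

The converse is the classical argument by crossing sequences.

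\begin{theorem}\label{thm:nec}
If $f$ is regular, then a protocol computes $f$, and hence $f$ is of finite
type.

\begin{proof}
Take a deterministic two-way transducer for $f$, with set of states $Q$. Its
run on $uv$ halts, so it repeats no configuration. Hence it crosses the
boundary between $u$ and $v$ at most $2|Q|$ times. Alice and Bob take turns in
simulating the run on their own halves. At the end of a turn, the speaker sends
the output of that turn as a word. The speaker also sends as a signal the state
at the crossing, or the fact that the run has halted. Unused rounds are filled
with empty words and a dummy signal. The last message concatenates all the
words sent. The second statement follows by Lemma~\ref{lem:protocol}.
\end{proof}
\end{theorem}

\subsection{A Characterisation}

\begin{theorem}\label{thm:main}
For every function $f:\Sigma^*\to\Gamma^*$, the following are equivalent:
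\begin{itemize}
\item[(i)] $f$ is regular;
\item[(ii)] $f$ is computed by a protocol;
\item[(iii)] $f$ is of finite type.
\end{itemize}

\begin{proof}
Theorem~\ref{thm:nec} gives (i)$\Rightarrow$(ii), Lemma~\ref{lem:protocol}
gives (ii)$\Rightarrow$(iii), and Theorem~\ref{thm:suff} gives
(iii)$\Rightarrow$(i).
\end{proof}
\end{theorem}

\section{Examples}\label{sec:ex}

Table~\ref{tab} tests the two conditions of Definition~\ref{def:finite-type} on
five functions over $\{a,b\}$. It shows in particular that having finitely many
classes does not suffice for regularity.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$f(w)$ & finitely many classes & finitely many templates & regular\\
\hline
$\mathtt{MIRROR}(w)$ & yes & yes & yes\\
$\mathtt{SORT}(w)$ & yes & yes & yes\\
$a^{\min(|w|_a,|w|_b)}$ & yes & no & no\\
$a^{\lfloor\sqrt{|w|}\rfloor}$ & yes & no & no\\
$w^{|w|}$ & no & & no\\
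\hline
\end{tabular}
\end{center}
\caption{The criterion on five functions\label{tab}}
\end{table}

The first four functions have the single class $\Sigma^*$. If $f_u$ and
$f_{u'}$ are instances of the same template, then $|f(uv)|-|f(u'v)|$ does not
depend on $v$. For the third and the fourth function, this fails for $u=a^n$
and $u'=a^m$ whenever $n>m$. For the third, compare $v=\varepsilon$ with
$v=b^n$. For the fourth, compare a suffix that makes $|uv|$ a square with one
that makes $|u'v|$ a large square. For the last function, suffixes of different
lengths lie in different classes.

\section{Conclusion}\label{sec:concl}

We have shown that a function on words is regular exactly when a two-party
protocol of bounded length computes it. Equivalently, its derivatives are
instances of finitely many templates on finitely many classes of suffixes. Both
conditions concern only the values of the function.

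The closest earlier theorem is that of Boja\'nczyk~\cite{Boj14}. There, the
origins say which half of the input owns each output letter, consistently for
all cuts. Here no consistency is assumed, and Section~\ref{sec:sem} has to
create it. Boja\'nczyk and Nguy\~{\^e}n~\cite{BN23} give an algebraic
characterisation without origins. It is stated in terms of a functor on
semigroups and a homomorphism, which supply the compositional structure from
the outset. The protocol model and the question answered here are due
to~\cite{YBLS26}.

Several of our tools have precedents. The equivalence $\approx$ adapts the
congruence that Reutenauer and Sch\"utzenberger~\cite{RS91} use for rational
functions, with the edit distance in place of the prefix distance. Filiot,
Jecker, L\"oding and Winter~\cite{FJLW23} compare two given transducers by
treating factors of small period separately, as our coding does. The embedding
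of words in matrices, in order to apply Hilbert's basis theorem, goes back to
the proofs of Ehrenfeucht's conjecture; see Guba~\cite{Gub86}. Bell and
Smertnig~\cite{BS21} use irreducible components as the states of a
deterministic weighted automaton, which is the idea behind
Lemma~\ref{lem:machine}. Lemma~\ref{lem:cancel} rests on the familiar fact that
weights along the paths of a finite automaton without negative cycles are
bounded below. The plan of deriving an exact criterion from a semantics of
partial computations also appears in~\cite{BERS01}.

Our proof gives no bound on the size of the transducer in terms of the length
of the protocol. We also leave open whether the same criterion characterises
MSO transductions from trees to words, with Alice holding a subtree and Bob its
context.

\end{document}
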